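\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,bm}
\usepackage[margin=1in,letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title{Realizable Dimension of Periodic Frameworks\\ with Arbitrary Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oba and Tanigawa characterized the $2$-realizable periodic graphs when there is one direction of periodicity and the lattice is fixed.
In this paper, we solve the planar problem for lattices of every rank, whether fixed, partially fixed or flexible.
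A periodic graph is $2$-realizable if and only if it has no rank-three minor whose six edge vectors lie on no conic, and this holds if and only if its edge vectors lie on a tree of rational normal curves.
The condition can be tested in polynomial time.
The same theorem classifies all sets of real points with Pythagoras number at most two, and it proves a conjecture of Caminata, Giansiracusa, Moon and Schaffler on the equations for points on a rational normal curve.
\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^m$ consists of a graph $G$ and a map $p:V(G)\to\R^m$.
Frameworks of the same graph are \emph{equivalent} if each edge has the same length in both of them.
The \emph{realizable dimension} of a finite graph is the least $d$ such that each of its frameworks, whatever the dimension, is equivalent to one in $\R^d$.
Belk and Connelly~\cite{belk,BC} proved that it is at most $2$ exactly when $K_4$ is not a minor, and at most $3$ exactly when neither $K_5$ nor $K_{2,2,2}$ is a minor.
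Oba and Tanigawa~\cite{OT} carried the notion over to frameworks invariant under a single translation of prescribed length.
They found the forbidden minors for dimensions $1$ and $2$ in that model.

In this paper, we allow a lattice of translations of any rank $k$, and we prescribe the lengths of an arbitrary set of lattice vectors.
The two extreme cases are the fixed lattice and the flexible lattice of~\cite{BS,MT}.
In this generality the answer depends on the arithmetic of the edge labels.
For instance, take a cyclically oriented triangle, double each edge, and give the three pairs the integer labels $\{1,-1\}$, $\{2,-2\}$ and $\{4,t\}$, where $t=-4$ or $t=-5$.
Neither graph has a balanced cycle.
Yet with a flexible lattice the first is $2$-realizable and the second is not.

Our main result, Theorem~\ref{thm:main}, gives one criterion for all these models.
Each edge orbit has an incidence vector, and the only obstruction to $2$-realizability is a minor in which six such vectors span a three-dimensional space and lie on no conic.
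When there is no such minor, the incidence vectors lie on a tree of rational normal curves.
This structure yields a polynomial time test.
We also show that in three-dimensional space, with a fixed lattice, a $2$-connected quotient graph whose cycles generate three independent translations is never $3$-realizable.

In~\cite{BC,OT} the $2$-realizable graphs are built by gluing pieces which cannot span more than two dimensions.
Here the pieces can have any dimension, and they flatten because a nonnegative binary form is a sum of two squares.
The main step is to show that there are no other pieces: a $3$-connected configuration with no obstruction lies on a single rational normal curve.
For this we combine a theorem of Walton~\cite{walton,oxley89} on uniform matroids with the classical description of points on a rational normal curve by Cauchy matrices.

Realizable dimension is a special case of the Pythagoras number of a real projective variety.
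Blekherman, Sinn, Smith and Velasco~\cite{BSSV} bounded that number from below by projecting from points, and from above by embedding in a $2$-regular variety.
Their results show that an irreducible totally real variety has Pythagoras number two exactly when it is a rational normal curve.
We remove irreducibility, so that finite sets are covered as well.
Our structure theorem holds over any field, and it proves the conjecture of~\cite{CGMS} on the equations asked for by Speyer and Sturmfels.
That conjecture was verified in~\cite{CGMS} for points in $\mathbb{P}^3$ and for $d+4$ points in $\mathbb{P}^d$, and as far as we know it has remained open.

A broader problem is whether realizable dimension is always attained by a super stable framework; see~\cite{LV,OTss} for finite graphs.
We do not settle this problem.
We prove that it is so, in every periodic model, up to dimension two, and that for generic configurations it is so in every dimension with an error of at most one.

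The paper is organized as follows.
Section~2 recalls labelled graphs and vector configurations.
Section~3 defines the lattice models and states the main theorem.
Section~4 obtains lower bounds from super stability, and Section~5 determines the $3$-connected configurations with no obstruction.
Section~6 proves the characterizations and gives the algorithm.
Section~7 contains the two applications to algebraic geometry.

\section{$\Z^k$-labelled Graphs and Vector Configurations}

\subsection{Labelled graphs}
A \emph{$\Z^k$-labelled graph} $(\hat G,z)$ is a finite directed multigraph $\hat G=(\hat V,\hat E)$ with a map $z:\hat E\to\Z^k$.
Loops are allowed, and we take $\hat V=\{1,\dots,n\}$.
An edge from $i$ to $j$ with label $\gamma$ is written $(i,j;\gamma)$.
In the \emph{lift}, whose vertex set is $\hat V\times\Z^k$, it gives the edges joining $(i,\beta)$ to $(j,\beta+\gamma)$ for all $\beta\in\Z^k$.
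Its \emph{incidence vector} is
\[
 a_e=(\bm e_j-\bm e_i,\ \gamma)\in\R^n\times\R^k .
\]
Reversing an edge and negating its label changes the sign of $a_e$.
\emph{Switching} at a vertex $i$ by $\gamma$ applies the automorphism $(x,y)\mapsto(x,y-x_i\gamma)$ to all incidence vectors.
We identify labelled graphs related by these operations.

Put $T=\{0\}\times\R^k$.
The \emph{gain} of a circulation $f\in\R^{\hat E}$ is $\sum_e f_e z(e)$, and a cycle of gain zero is \emph{balanced}.
The gains form the \emph{gain space}, which we identify with the intersection of $T$ and the span of the incidence vectors.
Its dimension is the \emph{gain rank}.
If the gain rank is $g$, then after switching the edges of a spanning forest to zero all labels lie in a sublattice of rank $g$.
So we may regard the graph as $\Z^g$-labelled.

\subsection{Configurations and minors}
A \emph{configuration} over a field $\F$ is a finite family $A=(a_e)_{e\in E}$ of vectors, not all zero.
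Its span is $\lin{A}$ and its \emph{rank} is $\dim\lin{A}$.
We identify configurations which differ by a linear isomorphism of their spans or by nonzero scalings of the vectors.
For $K\subseteq E$, let $A_K$ be the corresponding subfamily.
The \emph{contraction} $A/K$ is the image of $A_{E\setminus K}$ in $\lin{A}/\lin{A_K}$, and a \emph{minor} of $A$ is a subfamily of a contraction.

For incidence vectors these operations act on the graph.
An edge which is not a loop is contracted by switching its label to zero and identifying its ends.
A loop with label $\gamma$ is contracted by deleting it and reading all labels in the free abelian group $\Z^k/(\Z^k\cap\R\gamma)$.

We say that $A$ \emph{lies on a quadric} if some nonzero quadratic form on $\lin{A}$ vanishes at every $a_e$.
In rank three we speak of a conic.

\begin{defi}
An \emph{obstacle} is a configuration of six vectors which has rank three and lies on no conic.
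\end{defi}

We use the matroid terminology of~\cite{oxley}.
For $j=1,2$, a \emph{$j$-separation} of $A$ is a partition $E=E_1\cup E_2$ with $|E_1|,|E_2|\ge j$ and $\dim(\lin{A_{E_1}}\cap\lin{A_{E_2}})<j$.
A configuration with no $1$-separation and no $2$-separation is \emph{$3$-connected}.

\subsection{Trees of rational normal curves}
Let $V$ be a vector space with basis $b_1,\dots,b_r$, and let $f_1,\dots,f_r$ be a basis of the binary forms of degree $r-1$.
The set of all scalar multiples of the vectors $\sum_i f_i(y)b_i$, for $y\in\F^2$, is a \emph{rational normal curve} spanning $V$.
For $r\le2$ it is the whole of $V$.

\begin{defi}
A \emph{tree of rational normal curves}, or briefly a \emph{tree}, is defined recursively.
A rational normal curve is a tree.
If $C_1,C_2$ are trees and $\lin{C_1}\cap\lin{C_2}$ is a one-dimensional space contained in $C_1\cap C_2$, then $C_1\cup C_2$ is a tree.
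\end{defi}

\section{Periodic Frameworks and Their Realizable Dimension}

\subsection{Lattice models}
A \emph{periodic framework} of $(\hat G,z)$ in $\R^m$ is a framework of the lift of the form $p(i,\beta)=\hat p(i)+\Lambda\beta$, where $\Lambda:\R^k\to\R^m$ is linear.
It is recorded by the matrix $P=(\hat p(1)\ \cdots\ \hat p(n)\ \ \Lambda)$, and the edges in the orbit $e$ have length $\|Pa_e\|$.
Just as vertices may coincide, $\Lambda$ need not be injective.

A \emph{lattice constraint} is a finite set $S\subset\Z^k$.
Two periodic frameworks are \emph{equivalent} with respect to $S$ if they have the same edge lengths and the same values $\|\Lambda s\|$ for $s\in S$.
The choice $S=\emptyset$ is the \emph{flexible lattice}.
The set of all $\bm e_i$ and $\bm e_i+\bm e_j$ determines $\Lambda$ up to isometry, and gives the \emph{fixed lattice}.
We call $(\hat G,z,S)$ \emph{$d$-realizable} if each of its periodic frameworks is equivalent to a periodic framework in $\R^d$.

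An element $s\in S$ imposes the same condition as a loop with label $s$, and we treat it as such a loop.
Let $A(\hat G,z,S)$ be the configuration of the vectors $a_e$ for $e\in\hat E$ and $(0,s)$ for $s\in S$.
Every rational configuration occurs in this way, already for one vertex and a flexible lattice.

\subsection{Realizable dimension of configurations}
Let $X$ be a subset of a finite-dimensional real vector space.
Linear maps $P,Q$ from $\lin{X}$ to Euclidean spaces are \emph{equivalent} on $X$ if $\|Px\|=\|Qx\|$ for all $x\in X$.
The \emph{realizable dimension} $\rd(X)$ is the least $d$ such that every $P$ is equivalent to a map into $\R^d$.
Thus $(\hat G,z,S)$ is $d$-realizable if and only if $\rd(A(\hat G,z,S))\le d$.

\begin{prop}\label{prop:minor}
Let $A$ be a real configuration.
\begin{enumerate}
\item[(i)] If $B$ is a minor of $A$, then $\rd(B)\le\rd(A)$.
\item[(ii)] If every injective $P$ is equivalent on $A$ to a map into $\R^d$, then $\rd(A)\le d$.
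\end{enumerate}
\end{prop}
\begin{proof}
For (i), let $B$ be a subfamily of $A/K$.
A map on $\lin{B}$ extends to $\lin{A}/\lin{A_K}$, and so gives a map on $\lin{A}$ that vanishes on $A_K$.
Every equivalent map also vanishes on $A_K$, and hence descends to the quotient.

For (ii), after enlarging the target space any $P$ is a limit of injective maps $P_t$.
Let $Q_t:\lin{A}\to\R^d$ be equivalent to $P_t$.
The maps $Q_t$ are bounded on the spanning set $A$, so they have a limit point, which is equivalent to $P$.
\end{proof}

By (ii), nothing changes if the given framework is required to have a nondegenerate lattice.
In particular the fixed lattice with $k=1$ is the model of~\cite{OT}.
We can now state the main theorem, whose proof is in Section~\ref{sec:char}.

\begin{theorem}\label{thm:main}
For any $k$, any $\Z^k$-labelled graph $(\hat G,z)$ and any lattice constraint $S$, the following are equivalent:
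\begin{enumerate}
\item[(i)] $(\hat G,z,S)$ is $2$-realizable.
\item[(ii)] No minor of $A(\hat G,z,S)$ is an obstacle.
\item[(iii)] $A(\hat G,z,S)$ is contained in a tree of rational normal curves.
\end{enumerate}
These conditions can be tested in polynomial time, with $k$ part of the input and the labels written in binary.
\end{theorem}

\section{Super Stability and Obstacles}
Connelly's notion of super stability~\cite{connelly}, whose periodic form appears in~\cite{OT}, makes sense for any real configuration $A$.

\begin{defi}
A surjective linear map $P:\lin{A}\to\R^d$ is \emph{super stable} if the following conditions hold:
\begin{enumerate}
\item[(i)] For some $\omega\in\R^E$, the quadratic form $\Omega(f)=\sum_e\omega_ef(a_e)^2$ on the dual of $\lin{A}$ is positive semidefinite, and its kernel is spanned by the $d$ coordinates of $P$.
\item[(ii)] The vectors $Pa_e$ lie on no quadric.
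\end{enumerate}
We write $\lambda(A)$ for the largest $d$ for which such a map exists.
\end{defi}

\begin{prop}\label{prop:lower}
We have $\lambda(A)\le\rd(A)$.
If $A$ has a minor of rank $d$ which lies on no quadric, then $\lambda(A)\ge d$.
\end{prop}
\begin{proof}
Let $P:\lin{A}\to\R^d$ be super stable, and let $Q$ be an equivalent map with coordinates $Q_j$.
Then
\[
 \sum_j\Omega(Q_j)=\sum_e\omega_e\|Qa_e\|^2=\sum_e\omega_e\|Pa_e\|^2=0 .
\]
By (i), $Q=MP$ for a matrix $M$.
The form $\|Mx\|^2-\|x\|^2$ vanishes at all $Pa_e$, so it is zero by (ii).
Thus $Q$ has rank $d$, and $\rd(A)\ge d$.

Now let $B$ be a subfamily of $A/K$ which has rank $d$ and lies on no quadric.
Add to $K$ elements whose images form a basis of a complement of $\lin{B}$.
This does not change $B$, and afterwards $\lin{A}/\lin{A_K}=\lin{B}\cong\R^d$.
The quotient map is super stable, with $\omega$ equal to $1$ on $K$ and $0$ elsewhere.
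\end{proof}

The first inequality is nearly tight for almost all configurations, and hence for almost all labellings of a one-vertex graph with a flexible lattice.
The proof maximizes the length of one extra vector, as is done for a non-edge in~\cite{belk,LV}.

\begin{prop}\label{prop:generic}
For $m\ge r$, every configuration $A$ of $m$ vectors spanning $\R^r$, outside a proper algebraic subset of $\R^{r\times m}$, satisfies $\rd(A)\le\lambda(A)+1$.
\end{prop}
\begin{proof}
Put $\Omega(A,\omega)=\sum_e\omega_ea_ea_e^\top$, and let $U$ be the open set of pairs $(A,\omega)$ such that the vectors $a_e$ with $\omega_e\ne0$ span $\R^r$.
Moving $a_e$ in a direction $u$ changes $\Omega$ by $\omega_e(a_eu^\top+ua_e^\top)$ to first order.
Hence $\Omega$ is a submersion from $U$ to the symmetric matrices.
By parametric transversality, for almost every $A$ the map $\omega\mapsto\Omega(A,\omega)$ is transversal, on $U$, to every manifold of matrices of constant rank.
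The exceptional set is semialgebraic of measure zero, so it lies in a proper algebraic set.
Transversality says that the forms $a_ea_e^\top$ restricted to $\ker\Omega$ span all quadratic forms on $\ker\Omega$, which is condition (ii).
So for such $A$, whenever $(A,\omega)\in U$ and $\Omega\succeq0$, the nullity of $\Omega$ is at most $\lambda(A)$.

Let $P$ be injective, and choose $v\in\R^r$ in no proper subspace spanned by vectors of $A$.
Maximize $v^\top Xv$ over all $X\succeq0$ with $a_e^\top Xa_e=\|Pa_e\|^2$ for every $e$.
The feasible set is compact and contains the positive definite matrix $P^\top P$.
By strong duality there are an optimal $X$ and a matrix $\Omega=\Omega(A,\omega)$ with $\Omega-vv^\top\succeq0$ and $(\Omega-vv^\top)X=0$.
Then $\Omega\succeq0$ and $v$ is in the range of $\Omega$, so $(A,\omega)\in U$ by the choice of $v$.
Therefore
\[
 \rank X\le\dim\ker(\Omega-vv^\top)\le\dim\ker\Omega+1\le\lambda(A)+1 .
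\]
Writing $X=Q^\top Q$ and applying Proposition~\ref{prop:minor}~(ii) completes the proof.
\end{proof}

\section{$3$-connected Configurations}
In this section the field $\F$ is arbitrary.
We show that a $3$-connected configuration with no obstacle minor is first in general position, and then on a rational normal curve.

Let $\mathcal N$ be the class of simple matroids of rank three on six elements which have no four collinear points, and which have a three-point line whose complement is a basis.
Its members are the wheel $M(K_4)$, the whirl of rank three, and the matroids usually denoted by $Q_6$ and $P_6$.

\begin{lemma}\label{lem:N}
The class $\mathcal N$ is closed under duality.
Every configuration whose matroid is in $\mathcal N$ is an obstacle.
\end{lemma}
\begin{proof}
For six elements and rank three, having no hyperplane with four or more elements is dual to being simple.
If $L$ is a three-point line and its complement is a basis, then in the dual the complement of $L$ is a three-point line and $L$ is a basis.
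This proves the first claim.

A quadratic form vanishing at the three points of $L$ vanishes on their line.
So it is the product of the equation of that line and a linear form.
The linear form vanishes at the other three points, which form a basis, and hence it is zero.
\end{proof}

The next lemma is due to Walton~\cite{walton}; see also~\cite{oxley89}.
We include a short proof.
It uses Tutte's wheels and whirls theorem~\cite{oxley}: a nonempty $3$-connected matroid $M$ which is not a wheel or a whirl has an element $e$ such that $M\backslash e$ or $M/e$ is $3$-connected.

\begin{lemma}\label{lem:uniform}
A $3$-connected matroid $M$ with no minor in $\mathcal N$ is uniform.
\end{lemma}
\begin{proof}
We use induction on the size of the ground set $E$.
The claim is clear for $|E|\le3$.
Otherwise $M$ is simple and cosimple, so it is uniform if its rank or its corank is at most two.
Assume that the rank $r$ and the corank are both at least three.

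A wheel or whirl of rank at least three has the one of rank three as a minor, so $M$ is neither.
By Tutte's theorem and Lemma~\ref{lem:N}, after passing to the dual if necessary, $M\backslash e$ is $3$-connected for some $e$.
By induction $M\backslash e$ is uniform of rank $r$, and it has at least $r+2$ elements.

Suppose that $M$ is not uniform.
Then $e$ lies in a circuit $C$ with $3\le|C|\le r$.
Pick distinct $a,b\in C\setminus\{e\}$, and extend $C\setminus\{e,a,b\}$ to a set $K\subseteq E\setminus\{e,a,b\}$ of size $r-3$.
In $M/K$ the elements other than $e$ form a uniform matroid of rank three with at least five elements, and $e$ is spanned by $a$ and $b$.

We claim that $M/K$ is simple.
Let $f\in E\setminus(K\cup\{e\})$.
The set $K\cup\{a,b,f\}$ avoids $e$ and has at most $r$ elements, so it is independent.
Thus $C$ is the only circuit in $K\cup\{a,b,f,e\}$.
The set $K\cup\{f,e\}$ misses $a$ or $b$, so it does not contain $C$ and is independent.
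This proves the claim.
Now $e,a,b$ and any three further elements of $M/K$ form a member of $\mathcal N$, a contradiction.
\end{proof}

After choosing a basis among its vectors, a configuration of rank $r$ consists of the columns of a matrix $(I_r\ N)$.
If $N$ has no zero entry, let $N^-$ be the matrix with entries $1/N_{ij}$.
For points in general position, the argument below is classical.

\begin{prop}\label{prop:curve}
Let $A=(I_r\ N)$ be $3$-connected with $r\ge3$.
Each of the following statements implies the next:
\begin{enumerate}
\item[(i)] No minor of $A$ is an obstacle.
\item[(ii)] $N$ has no zero entry and $\rank N^-\le2$.
\item[(iii)] $A$ lies on a rational normal curve spanning $\lin{A}$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (i).
By Lemmas~\ref{lem:N} and~\ref{lem:uniform} the matroid of $A$ is uniform, so $N$ has no zero entry.
Take a $3\times3$ submatrix $N_0$ of $N$.
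Contracting the unit vectors of the other rows gives the minor $(I_3\ N_0)$, which lies on a conic.
As the conic contains the unit vectors, it has the form $\alpha_1x_2x_3+\alpha_2x_1x_3+\alpha_3x_1x_2=0$.
Dividing by $x_1x_2x_3$ shows that $(\alpha_1,\alpha_2,\alpha_3)$ is a linear dependence among the rows of $N_0^-$.
Hence all $3\times3$ minors of $N^-$ vanish, and (ii) holds.

Assume (ii).
We can write $1/N_{ij}=h_i(y_j)$ with linear forms $h_i$ on $\F^2$ and vectors $y_j\in\F^2$.
If two of the $h_i$ were proportional, so would be two rows of $N$.
All columns of $A$ except the two corresponding unit vectors would then lie in a hyperplane, which gives a $2$-separation.
So the $h_i$ are pairwise independent.

Put $f_i=\prod_{l\ne i}h_l$.
At a nonzero root of $h_i$, the vector $(f_1,\dots,f_r)$ is a nonzero multiple of $\bm e_i$.
In particular the $f_i$ form a basis of the binary forms of degree $r-1$.
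At $y_j$ this vector equals $\prod_l h_l(y_j)$ times the $j$th column of $N$.
This proves (iii).
\end{proof}

\section{Characterizations}\label{sec:char}

\subsection{Gluing operations}
The first lemma is the usual clique-sum argument of~\cite{BC,OT} in linear form.

\begin{lemma}\label{lem:glue}
Let $X_1,X_2$ be subsets of a real vector space.
Suppose that every nonzero vector of $U=\lin{X_1}\cap\lin{X_2}$ is a multiple of a vector in $X_1$ and of a vector in $X_2$.
Then $\rd(X_1\cup X_2)=\max\{\rd(X_1),\rd(X_2)\}$.
\end{lemma}
\begin{proof}
Let $d$ be the right-hand side.
Clearly $\rd(X_1\cup X_2)\ge d$.
Given $P$, take $Q_i:\lin{X_i}\to\R^d$ equivalent to $P$ on $X_i$.
Then $\|Q_1u\|=\|Q_2u\|$ for all $u\in U$.
After composing $Q_1$ with an orthogonal map we have $Q_1=Q_2$ on $U$.
The two maps now extend to one linear map on $\lin{X_1}+\lin{X_2}$.
\end{proof}

Conversely, a configuration can be cut along a $2$-separation without leaving its minors.

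\begin{lemma}\label{lem:split}
Over any field, let $E=E_1\cup E_2$ be a partition such that $\lin{A_{E_1}}\cap\lin{A_{E_2}}$ is spanned by a nonzero vector $p$.
Then $A_{E_1}\cup\{p\}$ and $A_{E_2}\cup\{p\}$ are minors of $A$.
\end{lemma}
\begin{proof}
Take a minimal set $B\subseteq E_2$ with $p\in\lin{A_B}$.
Pick $f\in B$ and put $K=B\setminus\{f\}$.
Since $p\notin\lin{A_K}$, the space $\lin{A_K}$ meets $\lin{A_{E_1}}$ only in zero.
So contracting $K$ is injective on $\lin{A_{E_1}}$, and it makes $a_f$ a nonzero multiple of $p$.
The other side is symmetric.
\end{proof}

\begin{theorem}\label{thm:structure}
Over any field, a configuration $A$ with no obstacle minor lies on a tree of rational normal curves spanning $\lin{A}$.
\end{theorem}
\begin{proof}
We discard zero vectors and use induction on $|E|$.

Suppose that $A$ has a $1$-separation.
By induction the two sides lie on trees $C_1,C_2$ whose spans meet only in zero.
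Choose nonzero vectors $p_i\in C_i$.
The plane $D=\lin{p_1,p_2}$ is a rational normal curve, and $(C_1\cup D)\cup C_2$ is the required tree.

Suppose that $A$ has a $2$-separation $(E_1,E_2)$ but no $1$-separation.
The spans of the two sides meet in a line $\lin{p}$.
Each $A_{E_i}\cup\{p\}$ is smaller than $A$, and it has no obstacle minor by Lemma~\ref{lem:split}.
So it lies on a tree $C_i$ spanning $\lin{A_{E_i}}$, and $C_1\cup C_2$ is the required tree.

In the remaining case $A$ is $3$-connected.
If its rank is at most two, then $\lin{A}$ is itself a rational normal curve.
Otherwise Proposition~\ref{prop:curve} applies.
\end{proof}

\subsection{Characterization for $d=1$}
\begin{prop}
A real configuration $A$ has $\rd(A)\le1$ if and only if the distinct lines spanned by its nonzero vectors are linearly independent.
This is also equivalent to $\lambda(A)\le1$.
\end{prop}
\begin{proof}
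If the lines are independent, a linear functional can take any prescribed value on a generator of each.
Otherwise $A$ has a circuit with at least three elements.
Contracting all but three of them leaves three pairwise independent vectors in a plane.
These lie on no quadric, so $\rd(A)\ge\lambda(A)\ge2$ by Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Characterization for $d=2$}
\begin{lemma}\label{lem:tree}
A real tree of rational normal curves has realizable dimension at most two.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:glue} it is enough to treat one curve, parametrized by $c(y)=\sum_if_i(y)b_i$.
For a linear map $P$, the function $\|Pc(y)\|^2$ is a nonnegative binary form of degree $2(r-1)$.
Unless it is zero, its real roots have even multiplicity and its other roots come in conjugate pairs.
Hence it equals $g_1^2+g_2^2$ for real forms $g_1,g_2$ of degree $r-1$.
As the $f_i$ are a basis, $g_j=Q_j\circ c$ for linear functionals $Q_j$.
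The map $(Q_1,Q_2)$ is equivalent to $P$ on the curve.
\end{proof}

\begin{theorem}\label{thm:d=2}
For a real configuration $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rd(A)\le2$.
\item[(ii)] $\lambda(A)\le2$.
\item[(iii)] No minor of $A$ is an obstacle.
\item[(iv)] $A$ is contained in a tree of rational normal curves.
\end{enumerate}
For rational $A$ these conditions can be tested in polynomial time.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:lower} shows that (i) implies (ii) and that (ii) implies (iii).
Theorem~\ref{thm:structure} shows that (iii) implies (iv), and Lemma~\ref{lem:tree} shows that (iv) implies (i).

The test is recursive.
Discard zero vectors, and accept if $|E|\le3$ or the rank is at most two.
Otherwise look for a $1$-separation and, if there is none, for a $2$-separation.
For each choice of one or two elements on each side, this amounts to minimizing $\rank A_Y+\rank A_{E\setminus Y}$ over the sets $Y$ separating them, which is done by matroid intersection~\cite{edmonds}.
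If a separation is found, test its two sides, adding the vector $p$ to both in the case of a $2$-separation.
By Proposition~\ref{prop:minor} and Lemmas~\ref{lem:glue} and~\ref{lem:split}, $A$ satisfies (i) exactly when both sides do.
If no separation is found, write $A=(I_r\ N)$ and accept exactly when condition (ii) of Proposition~\ref{prop:curve} holds.
This is correct because, over $\R$, the three conditions of that proposition are now known to be equivalent.

A split replaces a configuration of size $m$ by two smaller ones, of total size $m$ or $m+2$.
In the second case both have size at least three.
So the recursion has $O(|E|)$ steps.
Every configuration that occurs is a minor of the input, and its coordinates can be computed from the input by Gaussian elimination.
Hence all numbers have polynomial size.
\end{proof}

Theorem~\ref{thm:main} follows by taking $A=A(\hat G,z,S)$.

\subsection{The flexible lattice of rank one}
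For small $k$ the obstacles are easy to list.
Let $(K_4,0)$ be $K_4$ with all labels zero.
As in~\cite{OT}, $K_3^{\bullet\bullet}$ denotes a triangle in which two of the three edges are doubled.
Here and below, parallel edges in a listed graph are directed alike and have distinct labels.

\begin{corollary}\label{cor:flex}
A $\Z$-labelled graph is $2$-realizable with a flexible lattice if and only if it has none of the following minors, where loops may be contracted and isolated vertices are ignored:
\begin{enumerate}
\item[(a)] $(K_4,0)$;
\item[(b)] $K_3^{\bullet\bullet}$ with one more edge, which is a third edge in a parallel class or a loop with nonzero label (possibly at a new vertex);
\item[(c)] a cyclically oriented triangle with all edges doubled, whose six labels have nonzero sum.
\end{enumerate}
\end{corollary}
\begin{proof}
The vectors of an obstacle are nonzero and pairwise independent.
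If its gain rank is zero, it is graphic of rank three and hence is $(K_4,0)$.

If its gain rank is one, we view its vectors as points in the projective plane.
A loop is the point $T$, and each parallel class lies on a line through $T$.
Two lines form a conic, so there must be three classes, and they form a triangle.
If there is a loop, the class sizes are $(3,1,1)$ or $(2,2,1)$.
If there is none, they are $(4,1,1)$, $(3,2,1)$ or $(2,2,2)$.
In the cases $(3,1,1)$ and $(4,1,1)$ four points are collinear, so there is a conic.
In the cases $(2,2,1)$ and $(3,2,1)$ a conic would contain the lines of the two larger classes and miss the last point.
This gives (b).

In the case $(2,2,2)$ the vectors are $(u_i,\gamma_i)$ and $(u_i,\gamma_i')$ for $i=1,2,3$, where $u_1+u_2+u_3=0$.
A quadratic form is $\alpha y^2+h(u)y+q(u)$ with $h$ linear and $q$ quadratic.
If it vanishes at the six vectors and $\alpha=0$, it is zero.
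If $\alpha=1$, it vanishes at them exactly when $h(u_i)=-\gamma_i-\gamma_i'$ and $q(u_i)=\gamma_i\gamma_i'$ for each $i$.
The three values of $q$ can be prescribed freely, while those of $h$ must sum to zero.
This gives (c).
\end{proof}

Case (c) accounts for the example in the introduction.

\subsection{Fixed lattices}
With a fixed lattice the lengths of all vectors of $T$ are determined, so we may add $T$ to the configuration.
We call a graph \emph{$2$-connected} if it has at least two edges and its cycle matroid is connected.
The \emph{blocks} of $\hat G$ are its bridges and its maximal $2$-connected subgraphs.
For a block $B$, let $A_B$ be its incidence vectors and $\Gamma_B\subseteq T$ its gain space.
Modulo $T$, the spans of the sets $A_B$ are independent.
We can therefore glue the sets $A_B\cup\Gamma_B$ to $T$ one at a time by Lemma~\ref{lem:glue}, and the realizable dimension of $(\hat G,z)$ with a fixed lattice equals
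\begin{equation}\label{eq:blocks}
 \max\bigl\{k,\ \max_B\rd(A_B\cup\Gamma_B)\bigr\}.
\end{equation}
If $B$ has gain rank $g$, its term is the realizable dimension of $B$ as a $\Z^g$-labelled graph with a fixed lattice.

\begin{lemma}\label{lem:bond}
Let $1\le g\le3$.
A $2$-connected labelled graph of gain rank at least $g$ has a loopless two-vertex minor, obtained without contracting loops, whose labels have affine dimension at least $g$.
\end{lemma}
\begin{proof}
Among the $2$-connected minors of gain rank at least $g$ obtained in this way, let $H$ have the fewest edges.
Suppose that $H$ has $n\ge3$ vertices.
Contracting an edge $e$ preserves the gain space, so $H/e$ is not $2$-connected.
For each element of a connected matroid, either its deletion or its contraction is connected~\cite{oxley}.
So $H-e$ is $2$-connected for every $e$, and it must have gain rank less than $g$.

It follows that $H$ has minimum degree at least three and gain rank exactly $g$.
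Moreover, no nonzero circulation has gain zero, since an edge in its support could be deleted without changing the gain space.
Hence the cycle space has dimension $g$, and $3n/2\le|E(H)|=n-1+g\le n+2$.

If $n=3$, some pair of vertices is joined by a single edge $e$, and $H/e$ is $2$-connected.
If $n=4$, then $H$ is cubic.
Either $H=K_4$, whose contractions are $2$-connected, or $H$ has a pair of parallel edges.
In the latter case exactly two edges leave the ends of that pair, and deleting one of them makes the other a bridge.
Each case is a contradiction, so $n=2$.
On two vertices the gain rank is the affine dimension of the labels.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $1\le k\le3$.
A $\Z^k$-labelled graph is $k$-realizable with a fixed lattice if and only if every block has gain rank $g<k$ and is $k$-realizable as a $\Z^g$-labelled graph with a fixed lattice.
In particular, no $2$-connected graph of gain rank three is $3$-realizable with a fixed lattice.
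\end{theorem}
\begin{proof}
By \eqref{eq:blocks}, it is enough to show that a block of gain rank $k$ prevents $k$-realizability.
By Lemma~\ref{lem:bond} there is then a minor in $\R\times\R^k$ which consists of the lattice constraint and of vectors $(1,\gamma_j)$ spanning $\R\times\R^k$.
A quadratic form vanishing on the lattice constraint is the product of the first coordinate and a linear form.
If it also vanishes at all $(1,\gamma_j)$, it is zero.
By Proposition~\ref{prop:lower}, the realizable dimension is at least $k+1$.
\end{proof}

By \eqref{eq:blocks}, a fixed lattice of rank $k\ge3$ excludes $2$-realizability.
For $k=1$, Oba and Tanigawa~\cite[Theorem~7.5]{OT} proved that the forbidden minors, with no loops contracted, are $(K_4,0)$ and the labelled graphs on $K_3^{\bullet\bullet}$.
Together with Lemma~\ref{lem:bond} and Theorem~\ref{thm:fixed}, this shows that for $k=2$ exactly one more family is needed: three parallel edges with affinely independent labels.

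\section{Sums of Two Squares and Points on Rational Curves}

The \emph{Pythagoras number} of a set $X\subseteq\R^r$ is the least $d$ such that every sum of squares of linear forms agrees on $X$ with a sum of $d$ such squares.
This is just $\rd(X)$.
For the cone of real points of a totally real projective variety, it is the invariant studied in~\cite{BSSV}.

\begin{corollary}\label{cor:py}
A set $X$ spanning $\R^r$ has Pythagoras number at most two if and only if it is contained in a real tree of rational normal curves.
\end{corollary}
\begin{proof}
Sufficiency is Lemma~\ref{lem:tree}; it is also a case of~\cite[Theorem~1.1]{BSSV}.
For necessity, choose a finite set $A\subseteq X$ on which the same quadratic forms vanish as on $X$.
Then $A$ spans $\R^r$ and $\rd(A)\le2$.
By Theorems~\ref{thm:d=2} and~\ref{thm:structure}, $A$ lies on a tree $C$.
Every quadratic form vanishing on $C$ vanishes on $X$, so it remains to see that a tree is an intersection of quadrics in its span.

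This is well known for a rational normal curve.
Let $C=C_1\cup C_2$ with spans $V_1,V_2$, and let $x\in(V_1+V_2)\setminus C$.
If $x\notin V_1\cup V_2$, a product of two linear forms vanishes on $C$ but not at $x$.
Otherwise, say $x\in V_1$.
By induction some quadratic form on $V_1$ vanishes on $C_1$ but not at $x$.
Compose it with a linear retraction onto $V_1$ that maps $V_2$ into $V_1\cap V_2$.
The result vanishes on $C$ but not at $x$.
\end{proof}

Now let $\F$ be algebraically closed, and let $d\ge3$ and $n\ge d+4$.
Following~\cite{CGMS}, let $V_{d,n}\subseteq(\mathbb P^d)^n$ be the closure of the set of $n$-tuples of distinct points on a rational normal curve of degree $d$.
Let $Y_{d,n}$ be the set of tuples lying in a hyperplane.
Six vectors in $\F^3$ lie on a conic exactly when
\[
 \phi=[123][145][246][356]-[124][135][236][456]
\]
vanishes, where the brackets are determinants.
For each set $I$ of $d+4$ indices and each six-element set $J\subseteq I$, one obtains an equation by applying $\phi$ to the $J$-part of the Gale transform of the points indexed by $I$.
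Let $W_{d,n}$ be the common zero set of these equations.
It is proved in~\cite{CGMS} that $V_{d,n}\cup Y_{d,n}\subseteq W_{d,n}$, and equality is conjectured there.

\begin{corollary}\label{cor:cgms}
$W_{d,n}=V_{d,n}\cup Y_{d,n}$ as sets.
\end{corollary}
\begin{proof}
Let $A$ represent a point of $W_{d,n}\setminus Y_{d,n}$, so that $A$ has rank $d+1$.
Suppose that a minor $B$, indexed by $J$, is an obstacle.
As in the proof of Proposition~\ref{prop:lower}, we may take $B$ to be a subfamily of $A/K$ with $K$ independent of size $d-2$.
Put $I=K\cup J$.
The $J$-part of the Gale transform of $A_I$ is a Gale transform of $B$.
Up to a common nonzero factor, its bracket $[ijl]$ equals $(-1)^{i+j+l}$ times the complementary bracket of $B$.
Taking complements exchanges the two terms of $\phi$, and the signs cancel because each index occurs twice in each term.
So the equation for $(I,J)$ is a nonzero multiple of $\phi(B)\ne0$, a contradiction.

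By Theorem~\ref{thm:structure}, $A$ lies on a tree spanning $\F^{d+1}$.
By induction on its construction, this tree is a connected nondegenerate curve of degree $d$ in $\mathbb P^d$.
A spanning tuple of points on such a curve belongs to $V_{d,n}$ by~\cite[Section~2]{CGMS}.
\end{proof}

\section{Closing Remark}
The criterion of Theorem~\ref{thm:main} does not carry over to dimension three as it stands.
The graph $K_{2,2,2}$ is not $3$-realizable~\cite{BC}.
However, it has no $K_5$ minor, so each of its minors of rank four lies on a quadric.
A characterization in dimension three must therefore use stresses other than those supported on contracted edges.
Theorem~\ref{thm:fixed} reduces the case of a fixed lattice of rank three to blocks of smaller gain rank, which we have not treated.

We do not know whether $\rd(A)=\lambda(A)$ for every real configuration.
Theorem~\ref{thm:d=2} and Proposition~\ref{prop:generic} give some evidence that it holds.
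A positive answer would contain the corresponding statement for finite graphs and for all the periodic models considered here.

\begin{thebibliography}{99}
\bibitem{belk} M.~Belk. Realizability of graphs in three dimensions. \emph{Discrete Comput. Geom.}, 37:139--162, 2007.
\bibitem{BC} M.~Belk and R.~Connelly. Realizability of graphs. \emph{Discrete Comput. Geom.}, 37:125--137, 2007.
\bibitem{BSSV} G.~Blekherman, R.~Sinn, G.~G.~Smith, and M.~Velasco. Sums of squares and quadratic persistence on real projective varieties. \emph{J. Eur. Math. Soc.}, 24:925--965, 2022.
\bibitem{BS} C.~S.~Borcea and I.~Streinu. Periodic frameworks and flexibility. \emph{Proc. R. Soc. A}, 466:2633--2649, 2010.
\bibitem{CGMS} A.~Caminata, N.~Giansiracusa, H.-B.~Moon, and L.~Schaffler. Equations for point configurations to lie on a rational normal curve. \emph{Adv. Math.}, 340:653--683, 2018.
\bibitem{connelly} R.~Connelly. Rigidity and energy. \emph{Invent. Math.}, 66:11--33, 1982.
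\bibitem{edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.
\bibitem{LV} M.~Laurent and A.~Varvitsiotis. A new graph parameter related to bounded rank positive semidefinite matrix completions. \emph{Math. Program.}, 145:291--325, 2014.
\bibitem{MT} J.~Malestein and L.~Theran. Generic combinatorial rigidity of periodic frameworks. \emph{Adv. Math.}, 233:291--331, 2013.
\bibitem{OTss} R.~Oba and S.~Tanigawa. Super stable tensegrities and the Colin de Verdi\`ere number $\nu$. arXiv:2212.04556, 2022.
\bibitem{OT} R.~Oba and S.~Tanigawa. Realizable dimension of periodic frameworks. arXiv:2306.02743, 2023.
\bibitem{oxley89} J.~G.~Oxley. A characterization of certain excluded-minor classes of matroids. \emph{European J. Combin.}, 10:275--279, 1989.
\bibitem{oxley} J.~G.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.
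\bibitem{walton} P.~N.~Walton. \emph{Some Topics in Combinatorial Theory}. D.Phil. thesis, University of Oxford, 1981.
\end{thebibliography}

\end{document}
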